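\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}
\title{Sliding Tiles on Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Trap, two players alternately extend a self-avoiding path
in a graph, and the first to get stuck loses. Basu, Holroyd, Martin and
W\"astlund showed that on the percolated body-centered lattice there are
no draws if closed even sites are rare enough relative to closed odd
sites. We give a short, self-contained proof. In place of bootstrap
percolation it uses an explicit matching, obtained by sliding tiles along
each coordinate axis in turn. The resulting bounds are polynomial in every
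dimension. We also give short proofs of the same authors' two theorems on
finite diamonds, one of them in a sharp form.
\end{abstract}

\maketitle

\section{Introduction}

The game of \df{Trap} is played with a token on a graph. Starting from a
given \df{initial vertex}, two players alternately move the token to an
adjacent vertex that it has not yet visited. Whoever is first unable to do
so loses. We say that a player \df{wins} from an initial vertex if that
player has a winning strategy, and that the game is a \df{draw} if neither
has one.

Our graphs are bipartite, with vertex classes called \df{odd} and
\df{even}. The player who moves to odd vertices is \df{Odin}, and his
opponent is \df{Eve}. Independently, each odd vertex is \df{closed} with
probability $p$ and each even vertex with probability $q$. The others are
\df{open}. Both players see the whole configuration, and may move only to
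open vertices. By convention, the first player wins from a closed initial
vertex.

The \df{body-centered lattice} $\B^d$ has odd vertices $(2\Z+1)^d$ and
even vertices $(2\Z)^d$, two vertices being adjacent when they differ by
$\pm1$ in every coordinate. Our main purpose is to give a simple proof of
the following theorem of Basu, Holroyd, Martin and W\"astlund
\cite[Theorem~1]{BHMW}.

\begin{theorem}\label{bcc}
Let $d\geq2$ and $p>0$. Trap on the open vertices of $\B^d$ has the
following properties.
\begin{enumerate}[\rm(i)]
\item If $q=0$, then almost surely Eve wins from all initial vertices.
\item There is $q(p,d)>0$ such that, whenever $q<q(p,d)$, almost surely no
initial vertex gives a draw.
\end{enumerate}
\end{theorem}

The difficulty lies in showing that a large box is likely to be fatal to
Odin once he steps into it. In \cite{BHMW} this is deduced from the
statement that a large box is internally spanned in Fr\"obose bootstrap
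percolation. That statement is in turn obtained by observing that the
proofs in \cite{schonmann,holroyd}, written for a different model, carry
over. The side of the box is a $(d-1)$-fold iterated exponential in $1/p$.
For $d=2$ only, \cite[\S\S~4, 6]{BHMW} gives a second proof with much
smaller boxes, by matching the four quadrants of a box separately.

Here this step takes one paragraph and a union bound, in all dimensions.
We put a tile on each odd vertex of the box. In every line parallel to the
first axis we remove the tile of one closed vertex, and slide the others
one unit towards the gap. We then do the same along the second axis, and
so on. Each surviving tile ends on an even neighbor of its starting point,
and this tells Eve where to move. As a by-product, for small $p$ we may
take
\begin{equation}\label{e:q}
q(p,d)=c_d\,\bigl(p/\log p^{-1}\bigr)^d
\end{equation}
with $c_d>0$, a bound obtained in \cite{BHMW} for $d=2$.

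The other two theorems of \cite{BHMW} concern the \df{diamond}
$D_n=\{u\in\Z^2:\|u\|_1<2n\}$, with nearest-neighbor edges and with parity
given by the sum of the coordinates. They too have short proofs. We write
``with high probability'' for ``with probability tending to $1$ as
$p\to0$''.

\begin{theorem}\label{lower}
Fix $\alpha\in(0,1)$, and let $q=0$ and $n\leq\alpha/p$. With high
probability, Odin wins Trap on $D_n$ from all open initial vertices.
\end{theorem}

This contains \cite[Theorem~2]{BHMW}, which assumes
$n<c/(p\log p^{-1})$. (Closed initial vertices are excepted only because
of the convention above. If Eve must move from them, the proof applies to
them as well.) The conclusion fails if $n\geq\alpha/p$ with $\alpha>1$.

The two diagonal lines through a vertex cut the plane into four open
cones. The vertex is \df{protected} if there is a closed vertex of $D_n$
in each of them. The next result is \cite[Theorem~3]{BHMW}.

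\begin{theorem}\label{upper}
Fix $C>2$, and let $q=0$ and $n>(C\log p^{-1})/p$. With high probability,
Eve wins Trap on $D_n$ from all odd vertices and all protected even
vertices.
\end{theorem}

\subsection*{Matchings and sliding}

Playing along a matching is a classical strategy in games of this kind
\cite{anderson,FSU}. From \cite{BHMW} we keep the reduction of
Theorem~\ref{bcc} to good boxes, Eve's constant-direction strategy for
part (i), and the reduction of Theorems~\ref{lower} and~\ref{upper} to the
existence of matchings. Shifting a single row towards a closed vertex also
appears there \cite[Lemma~10]{BHMW}. What we add is to compose such shifts
along all $d$ axes, reserving independent randomness for each by the
standard device of sprinkling. Similar shifts are used to bypass faults in
processor arrays (see e.g.\ \cite{SS}), and transport one coordinate at a
time is familiar from Knothe's rearrangement \cite{knothe}. No result of
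any of these papers is needed for the three theorems.

\subsection*{Organization of the paper}

The whole proof of Theorem~\ref{bcc} is in \S~\ref{s:bcc}. A small
variation gives Theorem~\ref{upper} in \S~\ref{s:ub}, and
Theorem~\ref{lower} is derived from Hall's theorem in \S~\ref{s:lb}. The
bound \eqref{e:q} and the sharpness of Theorem~\ref{lower} are checked in
\S~\ref{s:further}.

\section{Sliding Tile Bound}\label{s:bcc}

For an integer $m\geq2$, put
\[
O:=\{1,3,\dots,2m-1\},\qquad E:=\{2,4,\dots,2m-2\},
\]
and let $\Lambda:=O^d\cup E^d\subset\B^d$. Observe that the even vertices
of $\Lambda$ have no neighbors outside $\Lambda$. We say that a set of
vertices $A$ can be \df{matched into} a set $B$ if there is an injection
$f:A\to B$ with $f(u)$ adjacent to $u$ for all $u\in A$.

\begin{proposition}\label{p:slide}
With probability at least $1-d\,m^{d-1}e^{-pm/d}$, the open vertices of
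$O^d$ can be matched into $E^d$.
\end{proposition}

The proof rests on a one-dimensional fact. For any $x\in O$, moving each
point one unit towards $x$ is a bijection from $O\setminus\{x\}$ to $E$.
We call this \df{sliding towards} $x$. For example, with $m=5$ and $x=7$:
\[
\begin{array}{l|ccccccccc}
 &1&2&3&4&5&6&7&8&9\\ \hline
\text{before}&\mathsf A&&\mathsf B&&\mathsf C&&\times&&\mathsf D\\
\text{after}&&\mathsf A&&\mathsf B&&\mathsf C&&\mathsf D&
\end{array}
\]

\begin{proof}[Proof of Proposition~\ref{p:slide}]
Define $r\in[0,1]$ by $(1-r)^d=1-p$. Place a tile on each vertex of $O^d$,
and give each tile each of the \df{marks} $1,\dots,d$ with probability
$r$, all independently. Declare a vertex closed if its tile has at least
one mark. This produces the correct distribution.

We move the tiles in $d$ stages. Before stage $k$ there is exactly one
tile on each point of $E^{k-1}\times O^{d-k+1}$. (These points of $\Z^d$
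need not be vertices of $\B^d$.) This set consists of at most $m^{d-1}$
lines parallel to the $k$th axis, each a copy of $O$. If some line has no
tile with mark $k$, the procedure fails. Otherwise, in each line, remove
the first tile with mark $k$ and slide the others towards the gap. There
is now exactly one tile on each point of $E^k\times O^{d-k}$.

If all stages succeed, the remaining tiles lie on distinct vertices of
$E^d$, and each has moved by $\pm1$ in every coordinate, that is, along an
edge of $\B^d$. The tiles of open vertices have no marks, so they all
remain. This gives the matching.

The stages before $k$ depend only on marks $1,\dots,k-1$. Conditionally on
these, a given line at stage $k$ has no tile with mark $k$ with
probability $(1-r)^m=(1-p)^{m/d}\leq e^{-pm/d}$. A union bound over lines
and stages completes the proof.
\end{proof}

The following standard observation turns a matching into a strategy.

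\begin{lemma}\label{l:pair}
In a bipartite graph, let $A$ be a finite set of vertices of one parity.
Suppose that $A$ can be matched into a set $B$ of open vertices of the
other parity, all of whose open neighbors lie in $A$. If the token is in
$A$ and has never visited $B$, then the player to move wins.
\end{lemma}

\begin{proof}
Let $f$ be the matching, and let the player always move from $u$ to
$f(u)$. Any reply takes the token to a new vertex $u'\in A$, and $f(u')$
is then unvisited because $f$ is injective. So the player is never stuck.
Since $A$ is finite, the opponent eventually is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bcc}]
We begin with (ii). A \df{box} is a translate $\Lambda+2mx$ with
$x\in\Z^d$. The boxes are disjoint and cover the odd vertices. Two boxes
\df{touch} if their indices satisfy $\|x-y\|_\infty=1$. Call a box
\df{good} if its even vertices are all open and its open odd vertices can
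be matched into them, and \df{bad} otherwise. Choose $m$ and $q(p,d)$ so
that
\begin{equation}\label{e:choice}
d\,m^{d-1}e^{-pm/d}\leq\tfrac12\,3^{-d},
\qquad q(p,d)=\tfrac12\,(3m)^{-d}.
\end{equation}
Let $q<q(p,d)$. Boxes are bad independently, and by
Proposition~\ref{p:slide} each is bad with probability at most
$\frac12 3^{-d}+qm^d\leq3^{-d}$.

The expected number of chains of $\ell$ distinct bad boxes, each touching
the next and starting from a given box, is at most
$(3^d-1)^\ell\,3^{-d\ell}$, which tends to $0$. So almost surely all
clusters of touching bad boxes are finite. Fix such a configuration. Along
any path in $\B^d$, successive odd vertices lie in equal or touching
boxes. Hence every infinite self-avoiding path meets infinitely many good
boxes, since otherwise its odd vertices would eventually stay in a single
bad cluster.

A closed initial vertex is not a draw, so let the initial vertex $v$ be
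open. Stop the game, and declare Eve the winner, as soon as the token
enters a good box that does not contain $v$. The stopped game has no
infinite play, so its game tree is finite by K\"onig's lemma, and by
backward induction one player has a winning strategy. If this is Odin, his
strategy never lets the game be stopped, so it also wins Trap. If it is
Eve, she too wins Trap. Indeed, when the game is stopped the token is
visiting a good box for the first time, necessarily at an odd vertex, and
Lemma~\ref{l:pair} applies to that box. This proves (ii).

For (i), let $q=0$. A closed initial vertex is odd, and so is a win for
Eve. From an open one, by (ii) it is enough to show that no strategy of
Odin is winning. Let $s\in\{-1,1\}^d$ be his opening step if he starts,
and arbitrary otherwise, and let Eve always step by $s$. Odin can never
reply with $-s$, as this would undo her move. Thus, writing $u$ for the
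position of the token, her moves raise $s\cdot u$ by $d$ and his lower it
by at most $d-2$. Each of her moves therefore sets a new record for
$s\cdot u$, so it leads to an unvisited vertex, which is open since $q=0$.
Eve is never stuck.
\end{proof}

\section{Upper bound: avoiding an even vertex}\label{s:ub}

In this section and the next we take $d=2$, $m=2n$ and $q=0$. The map
$(x,y)\mapsto(m+x+y,\,m+y-x)$ is a parity-preserving isomorphism from
$D_n$ to $\Lambda$, so we may play on $\Lambda$. The four cones at a
vertex become the four open quadrants based at it.

\begin{proposition}\label{p:ub}
With probability at least $1-12ne^{-pn/2}$, the open vertices of $O^2$ can
be matched into $E^2$, and also into $E^2\setminus\{v\}$ for every
protected $v\in E^2$.
\end{proposition}

We need a second way to slide. Suppose that tiles lie on some points of
$O$, and that $a\in E$ lies between two gaps $x<a<x'$ in $O$. Slide the
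tiles below $a$ towards $x$, and those above $a$ towards $x'$. They land
on distinct points of $E\setminus\{a\}$. We call this \df{sliding away
from} $a$.

\begin{proof}[Proof of Proposition~\ref{p:ub}]
Use the tiles and marks of \S~\ref{s:bcc}, noting that $r\geq p/2$.
Consider the following conditions.
\begin{enumerate}[\rm(a)]
\item Each row of $O^2$ has a tile with mark $1$ in its left half, and
another in its right half.
\item After stage $1$, each column of $E\times O$ has at least three tiles
with mark $2$.
\end{enumerate}
Condition (a) fails with probability at most $2me^{-rn}$. Given any
placement of mark $1$ satisfying (a), the number $Z$ of tiles with mark
$2$ in a column is binomial with parameters $(m,r)$, so
\[
\P(Z\leq2)\leq4\,\mathbb E\,2^{-Z}=4(1-r/2)^m\leq4e^{-rn}.
\]
Hence (a) and (b) hold except with probability at most
$6me^{-rn}\leq12ne^{-pn/2}$. Assume that they do. Then both stages
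succeed, which gives the matching into $E^2$.

Let $v=(a,b)\in E^2$ be protected. There are rows at heights $y<b$ and
$y'>b$ that each contain closed vertices on both sides of $a$. Indeed, if
$a\geq m$ then protection supplies closed vertices to the right of $a$
both below and above $b$, and (a) supplies those to the left. The case
$a<m$ is symmetric.

Alter stage $1$ in these two rows only, by removing their marked tiles and
sliding away from $a$. Then remove all remaining marked tiles from the
board. By (b), each column of $E\times O$ now has a gap in an unaltered
row. Moreover, column $a$ has gaps at heights $y$ and $y'$. Slide away
from $b$ in column $a$, and towards a gap in every other column. The tiles
of the open vertices end on distinct vertices of $E^2\setminus\{v\}$, each
adjacent to its starting point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The function $ne^{-pn/2}$ decreases for $n>2/p$, so in the given range it
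is $O(p^{C/2-1}\log p^{-1})$, which tends to $0$. On the event of
Proposition~\ref{p:ub}, let $A$ be the set of open odd vertices. Eve wins
from these by Lemma~\ref{l:pair} with $B=E^2$, and from closed ones by
convention. From a protected even $v$, any first move of Odin lands in
$A$, and the lemma applies with $B=E^2\setminus\{v\}$.
\end{proof}

\section{Lower bound: counting in rectangles}\label{s:lb}

\begin{proposition}\label{p:lb}
Fix $\alpha\in(0,1)$ and let $n\leq\alpha/p$. With probability $1-O(p)$,
for every $v\in O^2$ the set $E^2$ can be matched into the open vertices
of $O^2\setminus\{v\}$.
\end{proposition}

We use Hall's theorem \cite{hall}: a finite set $A$ can be matched into
$B$ if every $S\subseteq A$ has at least $|S|$ neighbors in $B$. A
$w\times h$ \df{rectangle} is the product of $w$ consecutive elements of
$O$ with $h$ consecutive elements of $O$, where $w,h\geq2$. It is
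\df{crowded} if at least $w+h-1$ of its vertices are closed.

\begin{proof}[Proof of Proposition~\ref{p:lb}]
Suppose first that no rectangle is crowded. We check Hall's condition for
a non-empty $S\subseteq E^2$, with set of neighbors $N\subseteq O^2$. By
treating components separately, we may assume that $S\cup N$ is connected,
so that its projection on each axis is an interval of integers. If the
smallest rectangle containing $N$ is $w\times h$, then $N$ meets $w$
columns and $S$ meets $h-1$ rows.

Put $S':=S+\{(\pm1,0)\}$, so that $N=S'+\{(0,\pm1)\}$. Any finite
non-empty $X\subset\Z$ satisfies $|X+\{\pm1\}|\geq|X|+1$. Applying this to
the columns of $S'$ and the rows of $S$ gives
\[
|N|\geq|S'|+w\geq|S|+w+h-1.
\]
At most $w+h-2$ vertices of $N$ are closed, so at least $|S|$ are open and
different from $v$, as Hall's theorem requires.

It remains to show that crowded rectangles are unlikely. Consider a
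$w\times h$ rectangle and put $k:=w+h-1$, so that $3\leq k\leq4n-1$. Its
number of closed vertices is binomial with mean $tk$, where
\[
t=\frac{pwh}{k}\leq\frac{p(k+1)^2}{4k}\leq\frac{p(k+3)}4 .
\]
Thus $t\leq pk$, and also $t\leq\alpha+p/2\leq\beta:=(1+\alpha)/2$ for
small $p$. Let $\rho:=\beta e^{1-\beta}<1$. By the Chernoff bound, the
rectangle is crowded with probability at most
$(te^{1-t})^k\leq(epk)^3\rho^{k-3}$. There are at most $km^2$ rectangles
for each $k$, and $mp\leq2$. So the probability that any is crowded is at
most
\[
m^2(ep)^3\sum_{k\geq3}k^4\rho^{k-3}=O(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
On the event of Proposition~\ref{p:lb}, apply Lemma~\ref{l:pair} with
$A=E^2$. From an even initial vertex, take $B$ to be the set of open odd
vertices. From an open odd vertex $v$, omit $v$ from $B$ and apply the
lemma after Eve's first move.
\end{proof}

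\section{Further results}\label{s:further}

\subsection*{The size of $q(p,d)$}

Take $m=\lceil d^2p^{-1}\log p^{-1}\rceil$. Then
$d\,m^{d-1}e^{-pm/d}\leq d\,m^{d-1}p^d\to0$ as $p\to0$. So this $m$ is
admissible in \eqref{e:choice} for small $p$, and \eqref{e:q} follows.

\subsection*{Sharpness on the diamond}

Let $q=0$ and $n\geq\alpha/p$ with $\alpha>1$ fixed. The diamond has
$4n-1$ more odd vertices than even ones, while the number of closed
vertices is binomial with mean $4n^2p\geq4\alpha n$. With high probability
the even vertices therefore outnumber the open odd ones, and a maximum
matching of the open subgraph misses some even vertex $v$. On a finite
graph, the second player wins Trap exactly when some maximum matching
misses the initial vertex \cite{FSU}. Hence Eve wins from $v$, and $np=1$
is the threshold for Odin to win from every open vertex.

\section*{Open problems}

\begin{enumerate}[\rm(i)]
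\item Sliding uses the product structure of the set of steps $\{-1,1\}^d$.
Is there an equally explicit matching for the nearest-neighbor lattice
$\Z^d$ with $d\geq3$?
\item If $np\to\alpha>1$ and $q=0$, does Eve win from a proportion
$1-o(1)$ of the vertices of $D_n$?
\end{enumerate}

\end{document}
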